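# Exact almost sure rates for the Biggins martingale at and beyond half the critical parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iksanov and Kabluchko proved a law of the iterated logarithm (LIL) for the Biggins martingale of a branching random walk when its parameter is below half the critical value. We determine the almost sure rate of convergence from half the critical value up to the critical value. In this range the LIL is replaced by an integral test. At exactly half the critical value, a self-normalized LIL holds if and only if an $L^2\log^2L$ condition is satisfied. We also prove a functional LIL, which is new even below half the critical value.

## 1. Introduction

### 1.1 Setting

Consider a branching random walk whose offspring number $J$ satisfies $\mathbb EJ>1$. We use multiplicative notation. An individual $u$ of generation $|u|$ has weight $Y_u>0$, the exponential of minus its position, and $Y_\varnothing=1$. Its ancestor in generation $k$ is $u_k$. Let $(\mathcal F_n)$ be the natural filtration and $\mathbb P^*$ the law conditioned on survival.

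Put $m(r)=\mathbb E\sum_{|u|=1}Y_u^r$ and assume $m(1)=1$. The Biggins martingale, its limit and its remainder are
$$W_n=\sum_{|u|=n}Y_u,\qquad W=\lim_n W_n,\qquad R_n=W-W_n .$$
We exclude the trivial case $W_1=1$ a.s.

For $\alpha\in(1,2]$ with $m(\alpha)<\infty$, define $V$ by $e^{-V(u)}=Y_u^\alpha/m(\alpha)^{|u|}$, and set
$$Z_n=\sum_{|u|=n}e^{-V(u)},\quad \mu_\alpha=\mathbb E\sum_{|u|=1}V(u)e^{-V(u)},\quad \sigma_\alpha^2=\mathbb E\sum_{|u|=1}V(u)^2e^{-V(u)} .$$
Thus $\mu_\alpha=\log m(\alpha)-\alpha m'(\alpha)/m(\alpha)\in[-\infty,\infty)$, where $m'$ is the left derivative. We consider two regimes.

* **(A)** $\mathbb EW_1^2<\infty$ and $\mu_2>0$. Here we take $\alpha=2$.
* **(B$_\alpha$)** $\mathbb EW_1^\alpha<\infty$, $\mu_\alpha=0$, $\sigma_\alpha^2<\infty$, and $J<\infty$ a.s.

For a martingale parameter $\theta$ with critical value $\theta_c$, regime (A) corresponds to $\theta<\theta_c/2$, and (B$_\alpha$) to $\theta=\theta_c/\alpha$. In both regimes $m(\alpha)<1$ (see §2.3). When $\alpha=2$, put
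$$Q_n=\sum_{|u|=n}Y_u^2=m(2)^nZ_n,\qquad v^2=\operatorname{Var}W=\frac{\operatorname{Var}W_1}{1-m(2)},$$
so that $\operatorname{Var}(R_n\mid\mathcal F_n)=v^2Q_n$.

### 1.2 Previous results

Iksanov and Kabluchko [IK] proved a functional central limit theorem for $(R_{n+r})_{r\ge0}$ when $\mathbb EW_1^2<\infty$ and $m(2)<1$. Under (A) and $\mathbb EZ_1\log_+Z_1<\infty$ they also proved
$$\limsup_{n\to\infty}\frac{\pm R_n}{\sqrt{m(2)^n\log n}}=\sqrt{2v^2Z_\infty}\quad\text{a.s.}\tag{1}$$

Iksanov, Kolesko and Meiners [IKM] found the fluctuations *in distribution* in the remaining range. Under (B$_2$), $n^{1/4}m(2)^{-n/2}R_n$ converges to a Gaussian mixture. Under (B$_\alpha$) with $\alpha<2$, a non-lattice condition and a higher moment, $n^{3/(2\alpha)}m(\alpha)^{-n/\alpha}R_n$ has a nondegenerate limit law.

Iksanov and Meiners [IM] gave conditions for the almost sure convergence of $\sum_ne^{an}R_n$, which yield exponential upper bounds. Hu [H] proved an integral test for the upper envelope of the critical martingale $Z_n$, whose limit is zero. Later LILs concern other models: general branching processes [IKM2], branching Markov processes [HRS, HY] and, in self-normalized form, random multiplicative functions [BI]. To my knowledge, no sharp almost sure result for $R_n$ was known under (B$_\alpha$).

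### 1.3 New results

**Theorem 1 (integral test).** Let $\alpha\in(1,2]$. Assume (B$_\alpha$) and $\mathbb EW_1^\alpha\log_+W_1<\infty$. Let $g:\mathbb N\to(0,\infty)$ be nondecreasing. Then $\mathbb P^*$-a.s., for each choice of sign,
$$\limsup_{n\to\infty}\frac{\pm R_n}{\big(m(\alpha)^n\,g(n)/\sqrt n\big)^{1/\alpha}}=\begin{cases}0&\text{if }\sum_n\frac1{ng(n)}<\infty,\\[2pt] \infty&\text{if }\sum_n\frac1{ng(n)}=\infty.\end{cases}$$

At $\alpha=2$, the Gaussian limit in [IKM] suggests an LIL with normalization $m(2)^{n/2}n^{-1/4}\sqrt{\log n}$. Theorem 1 shows that this is false, even with an extra factor $\sqrt{\log\log n}$. Self-normalization restores the LIL, under an exact moment condition.

**Theorem 2 (self-normalized LIL).** Assume (B$_2$). Then $\mathbb P^*$-a.s.
$$\liminf_{n\to\infty}\frac{R_n}{\sqrt{2v^2Q_n\log n}}=-1,\qquad
\limsup_{n\to\infty}\frac{R_n}{\sqrt{2v^2Q_n\log n}}=\begin{cases}1&\text{if }\mathbb EW_1^2\log_+^2W_1<\infty,\\ \infty&\text{otherwise.}\end{cases}$$

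**Theorem 3 (functional LIL).** Assume either (A), or (B$_2$) and $\mathbb EW_1^2\log_+^2W_1<\infty$. Put $\rho=\sqrt{m(2)}$. Then $\mathbb P^*$-a.s. the sequence
$$\Gamma_n=\Big(\frac{R_{n+r}}{\rho^r\sqrt{2v^2Q_n\log n}}\Big)_{r\ge0},\qquad n\ge2,$$
is relatively compact in $\mathbb R^{\mathbb N_0}$ with the product topology, and its cluster set is
$$\Big\{\Big(\sqrt{1-\rho^2}\sum_{k\ge r}\rho^{k-r}y_k\Big)_{r\ge0}:\ \sum_{k\ge0}y_k^2\le1\Big\}.$$

Under (A), the coordinate $r=0$ gives (1). Lemma 5 shows that the $L\log L$ hypothesis of [IK] holds automatically.

**Scope.** Assume the hypotheses of the central limit theorem in [IK]. If $\mu_2>0$, then (A) holds. If $\mu_2<0$, then $\mu_\alpha=0$ for some $\alpha\in(1,2)$, by continuity and because $-m'(1+)>0$. Theorem 1 then applies whenever $J<\infty$, with no further moment assumption. If $\mu_2=0$, only the stated logarithmic moments are added. We do not treat $\sigma_\alpha^2=\infty$, and we do not claim that the logarithmic moment in Theorem 1 is necessary.

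**Example.** Take i.i.d. standard normal displacements independent of $J$, so that $\theta_c=\sqrt{2\log\mathbb EJ}$. For $\theta\in[\theta_c/2,\theta_c)$, the normalization in Theorem 1 is
$$e^{-n(\theta_c-\theta)^2/2}\big(g(n)/\sqrt n\big)^{\theta/\theta_c}.$$
The moment conditions on $W_1$ are equivalent to the same conditions on $J$. Hence both alternatives in Theorem 2 occur.

## 2. Preliminaries

The constants $c,C>0$ may change from line to line. For a functional $\xi$ of the branching random walk, $\xi^{(u)}$ is the same functional of the subtree rooted at $u$. Given $\mathcal F_n$, the variables $\xi^{(u)}$, $|u|=n$, are i.i.d. copies of $\xi$. With $p_u=e^{-V(u)}/Z_{|u|}$, we have
$$R_n=\sum_{|u|=n}Y_u(W^{(u)}-1)=(m(\alpha)^nZ_n)^{1/\alpha}\sum_{|u|=n}p_u^{1/\alpha}(W^{(u)}-1).\tag{2}$$

### 2.1 Conditional Borel–Cantelli lemmas

**(BC1)** Let $(\mathcal G_j)$ be a filtration and $X_j\ge0$. Then $\sum X_j<\infty$ a.s. on $\{\sum\mathbb E[X_j\mid\mathcal G_j]<\infty\}$. No adaptedness is needed, since $\sum_jX_j\mathbf 1\{\sum_{i\le j}\mathbb E[X_i\mid\mathcal G_i]\le K\}$ has mean at most $K$. If the $X_j$ are uniformly bounded and $\mathcal G_{j+1}$-measurable, the two series a.s. converge or diverge together (Lévy).

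**(BC2)** Suppose $A_n\in\mathcal F_n$, $B_n\in\mathcal F_\infty$ and $\mathbb P(B_n\mid\mathcal F_n)\ge c$ on $A_n$. Then $A_n\cap B_n$ occurs infinitely often a.s. on $\{A_n\text{ i.o.}\}$. Indeed, for $C_N=\bigcup_{n\ge N}(A_n\cap B_n)$ and $n\ge N$, we have $c\mathbf 1_{A_n}\le\mathbb P(C_N\mid\mathcal F_n)\to\mathbf 1_{C_N}$.

### 2.2 Sums of independent variables

Part (a) of the next lemma is a Fuk–Nagaev inequality. Part (d) uses de Acosta's blocking argument [dA].

**Lemma 4.** Let $X_i$ be independent and centred. Let $\xi_i$ be i.i.d. copies of a centred nondegenerate variable $\xi$.

(a) If $\sum\mathbb EX_i^2\le\beta^2$, $0<\varepsilon<1$ and $x\ge\beta/\sqrt\varepsilon$, then
$$\mathbb P\Big(\Big|\sum X_i\Big|>(1+2\varepsilon)x\Big)\le2e^{-x^2/(2(1+\varepsilon)\beta^2)}+C_\varepsilon\sum\mathbb E\min(|X_i/x|^3,1).$$

(b) $\mathbb P(|\sum X_i|>1)\le4\sum\mathbb E\min(X_i^2,|X_i|)$.

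(c) If $\xi\in L^\alpha$, $\|a\|_\alpha=1$ and $\|a\|_2\ge\kappa>0$, then $\mathbb P(\pm\sum a_i\xi_i\ge c)\ge c$. Here $c$ depends only on $\alpha$, $\kappa$ and the law of $\xi$.

(d) Let $\mathbb E\xi^2=1$ and $0<\lambda<1$. For large $n$, uniformly over $a_i\ge0$ with $\sum a_i^2=1$ and $\max a_i^2\le(\log n)^{-2}$,
$$\mathbb P\Big(\sum a_i\xi_i\ge\lambda\sqrt{2\log n}\Big)\ge1/n.$$

*Proof.* (a) Let $q$ be the sum on the right and put $t=\varepsilon\beta^2/x\le x$. Split each $X_i$ according to $|X_i|\le t$, $t<|X_i|\le x$, or $|X_i|>x$, and centre each part.

By Bernstein's inequality, the first sum exceeds $x$ in modulus with probability at most the exponential term.

The variance of the second sum is at most both $\beta^2$ and $qx^3/t$, so its square is at most $qx^4/\varepsilon$. The fourth moment of that sum is therefore at most $(3/\varepsilon+16)qx^4$. Hence it exceeds $\varepsilon x$ in modulus with probability at most $C_\varepsilon q$.

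Outside an event of probability at most $q$, no $|X_i|$ exceeds $x$. The third sum then has modulus at most $\beta^2/x\le\varepsilon x$.

(b) Split at $|X_i|=1$ and centre. Apply Chebyshev's inequality to the small parts and Markov's inequality to the large parts.

(c) Put $T=\sum a_i\xi_i$. The Marcinkiewicz–Zygmund and Jensen inequalities give $2\mathbb ET_\pm=\mathbb E|T|\ge c\|a\|_2\mathbb E|\xi|$. The von Bahr–Esseen inequality gives $\mathbb E|T|^\alpha\le2\mathbb E|\xi|^\alpha$. Conclude by Hölder's inequality:
$$\tfrac12\mathbb ET_\pm\le\|T\|_\alpha\,\mathbb P(T_\pm\ge\tfrac12\mathbb ET_\pm)^{1-1/\alpha}.$$

(d) Fix $\lambda'\in(\lambda,1)$. Choose $t$ so large that $1-\Phi(\lambda't)>e^{-t^2/2}$, where $\Phi$ is the normal distribution function. Put $M=\lfloor2t^{-2}\log n\rfloor$. Split the indices into $M$ groups, each with $\sum a_i^2$ within $(\log n)^{-2}$ of $1/M$. By Lindeberg's theorem, for large $n$ each group sum exceeds $\lambda't/\sqrt M$ with probability at least $e^{-t^2/2}$. All of them do so with probability at least $1/n$, and $\lambda't\sqrt M\ge\lambda\sqrt{2\log n}$ for large $n$. ∎

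### 2.3 The associated walk and moments

Let $\eta_u=Z_1^{(u)}$. Let $(S_k-S_{k-1},\hat\eta_k)$, $k\ge1$, be i.i.d. with the law $f\mapsto\mathbb E\sum_{|u|=1}e^{-V(u)}f(V(u),Z_1)$. A subscript $x$ means that $V$ or $S$ starts from $x$. The many-to-one formula reads
$$\mathbb E_x\sum_{|u|=n}F\big((V(u_k),\eta_{u_{k-1}})_{k\le n}\big)=\mathbb E_x\big[e^{S_n-x}F\big((S_k,\hat\eta_k)_{k\le n}\big)\big].\tag{3}$$
In particular, $1=m(1)=m(\alpha)^{1/\alpha}\,\mathbb Ee^{(1-1/\alpha)S_1}$. In both regimes $\mathbb ES_1\ge0$, and $S_1\not\equiv0$ because $\mathbb EJ>1$. Jensen's inequality gives $m(\alpha)<1$. By von Bahr–Esseen, $\mathbb E|W_{n+1}-W_n|^\alpha\le Cm(\alpha)^n$, so $W_n\to W$ in $L^\alpha$.

Part (b) of the next lemma is a variant of known weighted moment results [AK].

**Lemma 5.** Assume (A) or (B$_\alpha$), and let $k\in\{1,2\}$.

(a) If $\mathbb E\sum_{|u|=1}Y_u^\alpha\log_+^kY_u<\infty$, then $\mathbb EZ_1\log_+^kZ_1<\infty$. This applies with $k=1$ under (A), and with $k=2$ under (B$_\alpha$).

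(b) If $\mathbb EW_1^\alpha\log_+^kW_1<\infty$, then the same holds for every $W_n$ and for $W$.

*Proof.* (a) Separating the children with $Y_u\ge W_1^{1/2}$ from the others gives
$$m(\alpha)Z_1\log_+^kW_1\le2^k\sum_{|u|=1}Y_u^\alpha\log_+^kY_u+W_1^{(\alpha+1)/2}\log_+^kW_1 .$$
The right side is integrable, and $m(\alpha)Z_1\le W_1^\alpha$.

(b) The function $\varphi(x)=|x|^\alpha(1+\log_+|x|)^k$ is convex and submultiplicative. For centred i.i.d. $\xi_i$,
$$\mathbb E\varphi\Big(\sum a_i\xi_i\Big)\le C\varphi(\|\xi\|_\alpha\|a\|_\alpha)+C\,\mathbb E\varphi(\xi)\sum\varphi(a_i).$$
For $\alpha=2$ this follows from the Burkholder–Rosenthal inequality [B, Theorem 21.1]. For $\alpha<2$ it follows from the Burkholder–Davis–Gundy inequality and $\varphi((\sum x_i^2)^{1/2})\le C\sum\varphi(x_i)$.

Apply this bound, given $\mathcal F_n$, to $W_{n+r}-W_n=\sum_{|u|=n}Y_u(W_r^{(u)}-1)$. We have $(\sum_{|u|=n}Y_u^\alpha)^{1/\alpha}\le W_n$ and $\sup_r\|W_r\|_\alpha<\infty$. By (3), $\mathbb E\sum_{|u|=n}\varphi(Y_u)\le Cn^km(\alpha)^n$. So $d_r=\mathbb E\varphi(W_r-1)$ satisfies
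$$d_{n+r}\le C(1+d_n)+Cn^km(\alpha)^nd_r,$$
with $C$ independent of $n$ and $r$. Taking $n=1$ shows that every $d_r$ is finite. Taking $n$ with $Cn^km(\alpha)^n\le1/2$ shows that $\sup_rd_r<\infty$. Fatou's lemma handles $W$. ∎

We use two published limit theorems.

*Biggins' theorem* [L] says that if $0<\mathbb ES_1<\infty$ and $\mathbb EZ_1\log_+Z_1<\infty$, then $Z_n\to Z_\infty>0$ $\mathbb P^*$-a.s. By Lemma 5 it applies under (A).

*The Aïdékon–Shi theorem* [AS, Theorems B and 1.1] assumes $\mu_\alpha=0$, $\sigma_\alpha^2<\infty$, $\mathbb EZ_1\log_+^2Z_1<\infty$ and $\mathbb E\tilde Z\log_+\tilde Z<\infty$, where $\tilde Z=\sum_{|u|=1}V(u)_+e^{-V(u)}$. With $D_n=\sum_{|u|=n}V(u)e^{-V(u)}$, it states that
$$D_n\to D\in(0,\infty)\ \ \mathbb P^*\text{-a.s.},\qquad \sqrt n\,Z_n\to\sqrt{2/(\pi\sigma_\alpha^2)}\,D\ \text{ in }\mathbb P^*\text{-probability}.\tag{4}$$
It applies under (B$_\alpha$), by Lemma 5 and because $\tilde Z\le CW_1$. In this case $Z_n\to0$ a.s. Also $\inf_uV(u)>-\infty$ a.s., since $\sup_nZ_n<\infty$.

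### 2.4 First moment estimates

Under (B$_\alpha$), the walk $S$ is centred with finite positive variance. Put $\underline S_n=\min_{k\le n}S_k$. For $x,y\ge0$ we have the standard bounds (see [H, §2.2])
$$\mathbb P_x(\underline S_n\ge0)\le\frac{C(1+x)}{\sqrt{n+1}},\qquad \mathbb P_x(\underline S_n\ge0,\ S_n\le y)\le\frac{C(1+x)(1+y)^2}{(n+1)^{3/2}}.\tag{5}$$
Let $G(x,I)=\sum_{n\ge0}\mathbb P_x(\underline S_n\ge0,\ S_n\in I)$. There is $\ell\ge1$ such that
$$G(x,[y,y+1])\le C(1+y)\quad(x,y\ge0),\qquad G(x,[L-\ell,L])\ge cL\quad(x\ge L\ge2\ell).\tag{6}$$
To see this, split the path at the first time it attains its minimum. By duality,
$$G(x,I)=\int_{[0,x]}U^+(I-x+s)\,U^-(ds),$$
where $U^-$ and $U^+$ are the renewal measures of the absolute strict descending and the weak ascending ladder heights. These heights have finite positive means. So for large $\ell$, both measures give mass between $c$ and $C$ to every interval $[s,s+\ell)$ with $s\ge0$. Both bounds in (6) follow.

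Put
$$h(s)=\min(s^{1+\delta},s^{1-\delta}),$$
with $\delta=1/2$ if $\alpha=2$, and $\delta=\min(2/\alpha-1,\,1-1/\alpha)$ otherwise. This function is increasing, $h(s)\le s$, and $h(Ks)\le K^2h(s)$ for $K\ge1$.

For a finite stopping time $\tau$ and $b>0$, let $\mathcal K(\tau,b)$ be the set of $u$ with $|u|\ge\tau$ and $e^{-V(u_k)}\le b$ for all $\tau\le k\le|u|$. Doob's inequality gives
$$\mathbb P\big(\mathcal K(\tau,b)\ne\{u:|u|\ge\tau\}\mid\mathcal F_\tau\big)\le Z_\tau/b.\tag{7}$$

**Lemma 6.** Let $t>0$. Under (A), $\mathbb E\sum_uh(te^{-V(u)})\le Ct$. Under (B$_\alpha$),
$$\mathbb E\Big[\sum_{u\in\mathcal K(\tau,b)}h\big(te^{-V(u)}/b\big)\,\Big|\,\mathcal F_\tau\Big]\le C\,\frac{Z_\tau}b\,t(1+\log_+t).$$

*Proof.* Use (3) and the identity $e^yh(te^{-y})=te^{-\delta|y-\log t|}$. Under (A), the renewal measure of $S$ is uniformly bounded on unit intervals, which gives the first claim. Under (B$_\alpha$), shift $V$ by $\log b$. By (6), an individual of generation $\tau$ at shifted position $x\ge0$ contributes at most
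$$Ce^{-x}t\sum_{y=0}^\infty(1+y)e^{-\delta|y-\log t|}\le Ce^{-x}t(1+\log_+t).$$
Individuals at $x<0$ contribute nothing. ∎

## 3. Laws of the iterated logarithm

In this section $\alpha=2$, and (A) or (B$_2$) holds. Call $\xi$ *admissible* if $\mathbb E\xi^2<\infty$ under (A), or if $\mathbb E\xi^2\log_+^2|\xi|<\infty$ under (B$_2$).

**Proposition 7.** Let $\xi$ be admissible and put $H(s)=\mathbb Eh(s\xi^2)$. Then $\mathbb P^*$-a.s.
$$\sum_{n\ge2}\sum_{|u|=n}H(p_u/\log n)<\infty.$$

*Proof.* Each generation contributes a finite amount, since $h(s)\le s$. Under (A), $\inf_nZ_n>0$ $\mathbb P^*$-a.s., and Lemma 6 gives the claim. Now assume (B$_2$).

*Step 1: $\log(1/Z_n)=O(\log n)$ $\mathbb P^*$-a.s.* In each family, retain only the first $K$ children whose $V$-displacement is at most $K$. This gives a Galton–Watson subtree with bounded offspring, which is supercritical for large $K$. Its survival probability increases to that of the full tree as $K\to\infty$. On its survival event, it grows exponentially a.s.

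By (4), $\mathbb P(Z_n\ge1/n)\ge c$ for large $n$. Let $k=\lceil\log n\rceil$. By the branching property, the probability that the subtree has at least $k^2$ members in generation $k$ while $Z_n<e^{-Kk}/n$ is at most $(1-c)^{k^2}$. This is summable in $n$. So the claim holds a.s. on the survival of the subtree. Let $K\to\infty$.

*Step 2.* We use the running minimum of $Z$ as a clock. Let $\tau_j=\min\{n:Z_n\le e^{-j}\}$, which is a.s. finite. By Step 1, $\log\tau_j\ge c(\omega)j$ for large $j$. Hence, for large $j$ and $\tau_j\le|u|=n<\tau_{j+1}$,
$$\frac{p_u}{\log n}\le\frac{C(\omega)}j\min(1,e^{j-V(u)}).$$
Put $\mathcal K_j=\mathcal K(\tau_j,j^2e^{-j})$. By (7), a.s. for large $j$ this set contains every $u$ with $|u|\ge\tau_j$. So it suffices to show
$$\sum_{j\ge1}\mathbb E\sum_{u\in\mathcal K_j}H\big(j^{-1}\min(1,e^{j-V(u)})\big)<\infty.\tag{8}$$
The quantity $h(t\min(1,a))$ is at most $h(ta)$ if $t\ge1$, and at most $t^{3/2}h(a)$ if $t<1$. Lemma 6 therefore gives
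$$\mathbb E\sum_{u\in\mathcal K_j}h\big(t\min(1,e^{j-V(u)})\big)\le\begin{cases}Ct\,(1+\log(tj^2)),&t\ge1,\\ Ct^{3/2}(1+\log j),&t<1.\end{cases}$$
Take $t=y/j$ and sum over $j$. The result is at most
$$C\sum_{j\le y}\frac yj(1+\log y)+C\sum_{j>y}\Big(\frac yj\Big)^{3/2}(1+\log j)\le Cy(1+\log_+^2y).$$
Integrating in $y$ against the law of $\xi^2$ proves (8). ∎

For a centred functional $\xi\in L^2$, put $T_n(\xi)=\sum_{|u|=n}\sqrt{p_u}\,\xi^{(u)}$. This is linear in $\xi$, and $T_n(W-W_r)=R_{n+r}/\sqrt{Q_n}$.

**Proposition 8.** Let $\xi\in L^2$ be centred. The following hold $\mathbb P^*$-a.s.

(i) If $\xi$ is admissible, then $\limsup|T_n(\xi)|/\sqrt{2\log n}\le\|\xi\|_2$.

(ii) If $\xi$ is $\mathcal F_k$-measurable for some $k\ge1$, then $\limsup T_n(\xi)/\sqrt{2\log n}\ge\|\xi\|_2$.

*Proof.* We may assume $\|\xi\|_2=1$.

(i) Apply Lemma 4(a), given $\mathcal F_n$, with $x=(1+\varepsilon)\sqrt{2\log n}$. For large $n$,
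$$\mathbb P\big(|T_n(\xi)|>(1+2\varepsilon)x\mid\mathcal F_n\big)\le2n^{-1-\varepsilon}+C_\varepsilon\sum_{|u|=n}H(p_u/\log n).$$
Use Proposition 7 and (BC1), and let $\varepsilon\downarrow0$.

(ii) Call $n$ *regular* if $\max_{|u|=n}p_u\le(\log n)^{-2}$. Proposition 7 for the constant variable $1$ shows that $\sum_{n\text{ irregular}}(\log n)^{-9/2}<\infty$. So the sum of $1/n$ over the regular multiples of $k$ diverges. Since $T_n(\xi)$ is $\mathcal F_{n+k}$-measurable, Lemma 4(d) and (BC1) along the multiples of $k$ give the claim. ∎

### Proof of Theorem 3

The variables
$$e_k=\frac{W_{k+1}-W_k}{v\sqrt{1-\rho^2}\,\rho^k},\qquad k\ge0,$$
are centred and orthonormal. They are admissible by Lemma 5(b). Put $y_n=(T_n(e_k)/\sqrt{2\log n})_{k\ge0}$. By Proposition 8, $\mathbb P^*$-a.s.,
$$\limsup_n\langle a,y_n\rangle=\|a\|_2$$
for all finitely supported rational $a$. Each coordinate of $y_n$ is then bounded, so the identity extends to all finitely supported real $a$.

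It follows that the cluster set of the first $d$ coordinates lies in the unit ball of $\mathbb R^d$ and contains the unit sphere. Projecting from dimension $d+1$, as in [F], shows that it is the whole ball. Hence $(y_n)$ is relatively compact in the product topology, and its cluster set is the unit ball of $\ell^2$.

For $d>r$,
$$\frac{W-W_r}{v\rho^r}=\sqrt{1-\rho^2}\sum_{k=r}^{d-1}\rho^{k-r}e_k+\frac{W-W_d}{v\rho^r}.$$
The last term is admissible and has $L^2$ norm $\rho^{d-r}$. Apply Proposition 8(i) to it and let $d\to\infty$. Along any subsequence with $y_n\to y$, the $r$-th coordinate of $\Gamma_n$ then tends to $\sqrt{1-\rho^2}\sum_{k\ge r}\rho^{k-r}y_k$. This proves the theorem. ∎

The coordinate $r=0$ gives Theorem 2 when $\mathbb EW_1^2\log_+^2W_1<\infty$.

### Proof of the lower limit in Theorem 2

Assume only (B$_2$). Write $W-1=\xi'+\xi''$, where $\xi'$ and $\xi''$ are the centred versions of $W\wedge K$ and $(W-K)_+$. The variable $\xi'$ is bounded and $\|\xi'\|_2\le v$, so Proposition 8(i) applies to it.

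Let $\kappa^2=\mathbb E(W-K)_+^2$. Since $(W-K)_+\ge0$, we have $\mathbb Ee^{-t\xi''}\le e^{t^2\kappa^2/2}$ for $t\ge0$. Hence $\mathbb P(T_n(\xi'')<-2\kappa\sqrt{\log n})\le n^{-2}$. Borel–Cantelli and $K\to\infty$ show that the lower limit is at least $-1$.

Conversely, fix $k$ and $\varepsilon>0$. By Proposition 8(ii) for $1-W_k$, the $\mathcal F_{n+k}$-measurable events
$$W_{n+k}-W_n\le-(\|W_k-1\|_2-\varepsilon)\sqrt{2Q_n\log n}$$
occur infinitely often $\mathbb P^*$-a.s. By (2) and Lemma 4(c), $\mathbb P(R_{n+k}\le0\mid\mathcal F_{n+k})\ge c$. By (BC2), $R_n$ satisfies the same inequality infinitely often. Let $k\to\infty$ and $\varepsilon\downarrow0$. ∎

## 4. Large fluctuations

Assume (B$_\alpha$). The next proposition supplies individuals of large relative weight. Its proof is a second moment argument with a truncation of the kind used in [A, AS, H].

**Proposition 9.** There are constants $c_0>0$ and $L_0\ge1$, an integer $B\ge2$, and events $E_j\in\mathcal F_{N_j}$, where $N_j=B^j$, with the following properties.

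1. $\mathbb P^*(E_j)\to1$, and $Z_{N_j}\ge c_0D_{N_j}/\sqrt{N_j}$ on $E_j$.
2. Let $N_j^{-1/3}\le z\le1$ and $L_0\le L\le\frac13\log N_j$. Let $A_j(z,L)\in\mathcal F_{N_{j+1}}$ be the event that at least $c_0zLe^L$ individuals $u$ with $N_j\le|u|<N_{j+1}$ satisfy
$$e^{-V(u)}\ge e^{-L}Z_{N_j}/z\qquad\text{and}\qquad p_u\ge c_0e^{-L}.$$
Then $\mathbb P(A_j(z,L)\mid\mathcal F_{N_j})\ge c_0z$ on $E_j$.

*Proof. Step 1: first moment.* Start $V$ from one individual at $x\ge L$. Fix a time horizon $M$. Let $K$ be a positive integer, chosen below, and put $L_0=2K+2\ell$ and $I=[L-\ell,L]$. Call $u$ *good* if
$$|u|<M,\qquad V(u)\in I,\qquad \min_{k\le|u|}V(u_k)\ge K,\qquad \sum_{k<|u|}e^{-V(u_k)}\eta_{u_k}\le1 .$$
Let $\mathcal N$ be the number of good individuals. We need three bounds for the walk.

By (6), $\sum_n\mathbb P_x(\underline S_n\ge K,\ S_n\in I)\ge c(L-K)\ge cL/2$, with $c$ independent of $K$.

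By the Markov property at time $M$, (5) and (6), the terms with $n\ge M$ contribute at most $CL(1+x)/\sqrt M$.

Put $\gamma(y)=\mathbb E\min(1,e^{-y}\hat\eta_1)$. Use $\mathbf 1\{\sum a_k>1\}\le\sum\min(1,a_k)$, the Markov property at time $k+1$, and (6) twice. The paths with $\sum_{k<n}e^{-S_k}\hat\eta_{k+1}>1$ then contribute at most
$$CL\sum_{k\ge0}\mathbb E_x[\gamma(S_k);\ \underline S_k\ge K]\le CL\sum_{y=K}^\infty(1+y)\gamma(y).$$
This series converges because $\mathbb E\log_+^2\hat\eta_1=\mathbb EZ_1\log_+^2Z_1<\infty$. Fix $K$ so that the last bound is at most $cL/4$. Then (3) gives
$$\mathbb E_x\mathcal N\ge Le^{L-\ell-x}\Big(\frac c4-\frac{C(1+x)}{\sqrt M}\Big).\tag{9}$$

*Step 2: second moment.* Let $\mathcal U\ge\mathcal N$ count the individuals with $V\le L$ whose ancestral path stays in $[0,\infty)$. By (3) and (6), $\mathbb E_y\mathcal U\le CLe^{L-y}$ for every $y$.

Fix $u$ and condition on the reproduction of $u_0,\dots,u_{|u|-1}$. This determines whether $u$ is good. Each of these ancestors $u_k$ contributes at most $e^{L-V(u_k)}$ to $\mathcal U$. Each of their remaining children $w$, including $u$, starts an independent branching random walk, which contributes at most $CLe^{L-V(w)}$ in mean. So if $u$ is good, the conditional mean of $\mathcal U$ is at most
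$$CLe^L\Big(e^{-x}+\sum_{k<|u|}e^{-V(u_k)}\eta_{u_k}\Big)\le2CLe^L.$$
Summing over $u$ gives $\mathbb E_x\mathcal N^2\le CLe^L\,\mathbb E_x\mathcal N$.

*Step 3: several ancestors.* Start from positions $x_i\ge L$ with
$$\sum_ie^{-x_i}=z\le1,\qquad\sum_i(1+x_i)e^{-x_i}\le c_1z\sqrt M.\tag{10}$$
For a small enough constant $c_1$, (9) gives $\mathbb E\mathcal N\ge czLe^L$. By independence, $\mathbb E\mathcal N^2\le(\mathbb E\mathcal N)^2+CLe^L\,\mathbb E\mathcal N$. The Paley–Zygmund inequality yields $\mathbb P(\mathcal N\ge c_2zLe^L)\ge c_2z$ for some $c_2>0$.

By Doob's inequality, the total weight of a generation ever exceeds $2/c_2$ with probability at most $c_2z/2$. So with probability at least $c_2z/2$, at least $c_2zLe^L$ individuals before time $M$ have $V\le L$ and relative weight at least $c_2e^{-L}/2$.

*Step 4: the events $E_j$.* Write $N=N_j$ and $M=(B-1)N$, with $B$ so large that $c_1\sqrt{B-1}>\sqrt{\pi\sigma_\alpha^2/2}$. Let $E_j$ be the event
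$$N^{-2/3}\le Z_N\le N^{-1/3},\qquad Z_N+D_N\le c_1Z_N\sqrt M,\qquad\min_{|u|=N}V(u)\ge\log N.$$
By (4), the first two conditions hold with $\mathbb P^*$-probability tending to one. So does the third, because (3) and (5) give, for each $a>0$,
$$\mathbb P\Big(\inf_uV(u)\ge-a,\ \min_{|u|=N}V(u)<\log N\Big)\le C_aN^{-1/2}\log^2N.$$
On $E_j$, shift all positions by $\log(Z_N/z)\le0$. The shifted positions of generation $N$ are at least $\frac13\log N\ge L$ and satisfy (10). Apply Step 3, and choose $c_0$ small enough. ∎

For deterministic $w_j\ge0$,
$$\sum_jw_j=\infty\quad\Longrightarrow\quad\sum_jw_j\mathbf 1_{E_j}=\infty\quad\mathbb P^*\text{-a.s.},\tag{11}$$
because the ratio of the partial sums tends to $1$ in $L^1(\mathbb P^*)$.

### Proof of Theorem 1: the divergent case

Take any $K$ with $Kg\ge1$, and put $z_j=1/(Kg(N_{j+1}))$. Then $\sum z_j=\infty$. This remains true after deleting the indices with $z_j<N_j^{-1/3}$. By Proposition 9, (11) and (BC1), the events $E_j\cap A_j(z_j,L_0)$ occur infinitely often $\mathbb P^*$-a.s.

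Since $D_n\to D>0$, the $\mathcal F_n$-measurable events
$$\Big\{\max_{|u|=n}p_u\ge c,\quad Z_n\ge cKD_n\,g(n)/\sqrt n\Big\}$$
occur infinitely often, with $c$ independent of $K$. On each of them, (2) and Lemma 4(c) give
$$\mathbb P\big(\pm R_n\ge c'(m(\alpha)^nZ_n)^{1/\alpha}\mid\mathcal F_n\big)\ge c'.$$
By (BC2), both upper limits in Theorem 1 are at least $c'(cKD)^{1/\alpha}$. Let $K\to\infty$. ∎

### Proof of Theorem 2: the infinite case

Let $\alpha=2$ and $\mathbb EW_1^2\log_+^2W_1=\infty$. Put $\xi=W_1-1$ and $s=\|\xi\|_2$, and let $\nu$ be the law of $\xi_+^2$. Fix $K>0$ and define
$$q_n=\sum_{|u|=n}\nu\{y:\ p_uy>K^2\log n\}\le\frac{s^2}{K^2\log n}.$$

We first show that $\sum q_n=\infty$ $\mathbb P^*$-a.s. Put $a=2K^2(\log B)/c_0$ and $L_j(y)=\log(y/(aj))$. For large $j$ and all $y\in[j^2,j^3]$,
$$\max(L_0,\tfrac12\log j)\le L_j(y)\le\tfrac13\log N_j.$$
Every individual counted in $A_j(1,L_j(y))$ satisfies $p_uy\ge c_0aj>K^2\log|u|$. Hence
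$$\sum_{N_j\le n<N_{j+1}}q_n\ge\frac{c_0}{2a}X_j,\qquad X_j:=\frac{\log j}j\int_{[j^2,j^3]}y\,\mathbf 1_{A_j(1,L_j(y))}\,\nu(dy).$$
The variable $X_j$ is $\mathcal F_{N_{j+1}}$-measurable and bounded by $s^2$. By Proposition 9,
$$\mathbb E[X_j\mid\mathcal F_{N_j}]\ge c_0w_j\mathbf 1_{E_j},\qquad w_j:=\frac{\log j}j\int_{[j^2,j^3]}y\,\nu(dy).$$
As $y\to\infty$, we have $\sum_{y^{1/3}\le j\le y^{1/2}}(\log j)/j\sim\frac5{72}\log^2y$. The moment assumption therefore gives $\sum w_j=\infty$. By (11) and (BC1), $\sum X_j=\infty$, and so $\sum q_n=\infty$.

Now condition on $\mathcal F_n$. Call $u$ in generation $n$ *large* if $\sqrt{p_u}\,\xi^{(u)}>K\sqrt{\log n}$. For fixed $u$, consider the event that no other individual is large and the other terms of $T_n(\xi)$ sum to at least $-2s$. This event is independent of $\xi^{(u)}$. By Chebyshev's inequality, its probability is at least $3/4-q_n\ge1/2$ for large $n$. Summing over $u$,
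$$\mathbb P\big(T_n(\xi)>K\sqrt{\log n}-2s\mid\mathcal F_n\big)\ge q_n/2.$$
By (BC1), $W_{n+1}-W_n>(K\sqrt{\log n}-2s)\sqrt{Q_n}$ infinitely often. Lemma 4(c) gives $\mathbb P(R_{n+1}\ge0\mid\mathcal F_{n+1})\ge c$. By (BC2), $R_n$ satisfies the same inequality infinitely often. Since $K$ is arbitrary, Theorem 2 is proved. ∎

## 5. Proof of Theorem 1: the convergent case

Replacing $g(n)$ by $\min(g(n),\sqrt n)$, we may assume $g(n)\le\sqrt n$. In this section write
$$N=2^j,\qquad I_j=[2N,4N),\qquad b_j=g(N)/\sqrt N\le1,\qquad z_j=Z_N/b_j.$$
We have $\sum_j1/g(2^j)<\infty$, and monotonicity then gives $g(2^j)/j\to\infty$.

By (3) and (5), $\mathbb E[Z_N;\ \inf_uV(u)\ge-a]\le C(1+a)/\sqrt N$ for every $a>0$. Hence
$$\sum_jz_j<\infty\quad\text{a.s.}\tag{12}$$
Put $H(s)=\mathbb Eh(s|W-1|^\alpha)$. By Lemmas 5(b) and 6,
$$\mathbb E\Big[\sum_{u\in\mathcal K(N,b_j)}H(e^{-V(u)}/b_j)\,\Big|\,\mathcal F_N\Big]\le Cz_j.$$
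Together with (7), (12) and (BC1), this gives
$$\sum_j\sum_{|u|\in I_j}H(e^{-V(u)}/b_j)<\infty\quad\text{a.s.}\tag{13}$$

Let
$$\tilde R_n=m(\alpha)^{-n/\alpha}R_n=\sum_{|u|=n}e^{-V(u)/\alpha}(W^{(u)}-1).$$
For $n\in I_j$ we have $b_j\le2g(n)/\sqrt n$. By (BC1), it suffices to show that for every $\varepsilon>0$,
$$\sum_j\sum_{n\in I_j}\mathbb P\big(|\tilde R_n|>\varepsilon b_j^{1/\alpha}\mid\mathcal F_n\big)<\infty\quad\mathbb P^*\text{-a.s.}\tag{14}$$

If $\alpha<2$, then $\min(x^2,|x|)\le h(|x|^\alpha)$ by the choice of $\delta$. So (14) follows from Lemma 4(b) and (13).

If $\alpha=2$, we must also sum the Gaussian term in Lemma 4(a). An upper envelope for $Z_n$ is not enough for this. We need to control how often $Z_n$ comes near the envelope.

**Lemma 10.** Let $\alpha=2$. There are random variables $\epsilon_n\ge0$ such that $\mathbb P^*$-a.s. $\sum_n\epsilon_n^4<\infty$ and, for all large $j$ and all $n\in I_j$,
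$$Z_n/b_j\le C(\omega)/g(2^j)+\epsilon_n.$$

*Proof.* Fix $j$. On $\{z_j>1\}$, set $\epsilon_n=0$ for $n\in I_j$. Now work on $\{z_j\le1\}$. Put $\tilde V=V+\log b_j$ and
$$\zeta_u=\Big(\sum_{w\text{ child of }u}e^{-\tilde V(w)/2}\Big)^2=\frac{e^{-\tilde V(u)}(W_1^{(u)})^2}{m(2)}.$$
Call $u$ with $|u|\ge N$ *kept* if $\zeta_{u_k}\le1$ for $N\le k<|u|$. Kept individuals belong to $\mathcal K(N,b_j)$. Define
$$\Lambda_i=\sum_{|u|=i,\ u\text{ kept}}\mathbb E[h(\zeta_u)\mid\mathcal F_i],\qquad i\ge N.$$
Lemma 6 and $\mathbb EW_1^2\log_+W_1<\infty$ give
$$\mathbb E\Big[\sum_{i\ge N}\Lambda_i\,\Big|\,\mathcal F_N\Big]\le Cz_j.\tag{15}$$
Let $\Omega_j$ be the event that every $u$ with $|u|\ge N$ is kept and $\sum_i\Lambda_i\le1$. Since $h(\zeta)\ge1$ for $\zeta\ge1$, (15) gives $\mathbb P(\Omega_j^c\mid\mathcal F_N)\le Cz_j$.

Fix $n\in I_j$ and consider the martingale
$$M_i=\mathbb E\Big[\sum_{|u|=n,\ u\text{ kept}}e^{-\tilde V(u)}\,\Big|\,\mathcal F_i\Big]=\sum_{|u|=i,\ u\text{ kept}}F_{n-i}(\tilde V(u)),\qquad N\le i\le n.$$
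Here $F_k(x)$ is the mean weight of the kept descendants, $k$ generations later, of a kept individual at $x\ge0$. By (3) and (5),
$$F_k(x)\le\frac{C(1+x)e^{-x}}{\sqrt{k+1}}\le\frac{Ce^{-3x/4}}{\sqrt{k+1}}.$$
Since $\tilde V\le V$ and $n-N\ge N$, the first bound gives
$$M_N\le C(Z_N+D_N)/g(N).\tag{16}$$

The increment $M_{i+1}-M_i$ is the sum, over kept $u$ in generation $i$, of the conditionally independent variables $\Delta_u-\mathbb E[\Delta_u\mid\mathcal F_i]$, where
$$\Delta_u=\mathbf 1_{\{\zeta_u\le1\}}\sum_{w\text{ child of }u}F_{n-i-1}(\tilde V(w))\le\frac{C\,\zeta_u^{3/4}\mathbf 1_{\{\zeta_u\le1\}}}{\sqrt{n-i}}.$$
As $h(\zeta)=\zeta^{3/2}$ for $\zeta\le1$, we obtain
$$\mathbb E[(M_{i+1}-M_i)^2\mid\mathcal F_i]\le\frac{C\Lambda_i}{n-i},\qquad\mathbb E[(M_{i+1}-M_i)^4\mid\mathcal F_i]\le\frac{C(\Lambda_i+\Lambda_i^2)}{(n-i)^2}.$$
Let $\chi_i=\mathbf 1\{\Lambda_N+\dots+\Lambda_i\le1\}$, which is $\mathcal F_i$-measurable, and set
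$$\epsilon_n=\Big|\sum_{N\le i<n}\chi_i(M_{i+1}-M_i)\Big|.$$
Apply Rosenthal's martingale inequality, and then Cauchy–Schwarz with $\sum_i\chi_i\Lambda_i\le1$:
$$\begin{aligned}\mathbb E[\epsilon_n^4\mid\mathcal F_N]&\le C\,\mathbb E\Big[\Big(\sum_{N\le i<n}\frac{\chi_i\Lambda_i}{n-i}\Big)^2+\sum_{N\le i<n}\frac{\chi_i\Lambda_i}{(n-i)^2}\,\Big|\,\mathcal F_N\Big]\\&\le C\sum_{N\le i<n}\frac{\mathbb E[\Lambda_i\mid\mathcal F_N]}{(n-i)^2}.\end{aligned}$$
By (15), the sum of these bounds over $n\in I_j$ is at most $Cz_j$.

By (12) and (BC1), a.s. $\sum_n\epsilon_n^4<\infty$, and for all large $j$ both $z_j\le1$ and $\Omega_j$ hold. For such $j$, we have $Z_n/b_j=M_n\le M_N+\epsilon_n$. The lemma follows from (16), since $Z_N+D_N$ converges. ∎

By Lemma 10 and $g(2^j)/j\to\infty$, we have $Z_n/b_j\le o(1/\log n)+\epsilon_n\to0$ for $n\in I_j$. So for large $n$, Lemma 4(a) applies given $\mathcal F_n$, with parameter $1/2$, $\beta^2=v^2Z_n$ and $x=\varepsilon\sqrt{b_j}/2$. It gives
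$$\mathbb P\big(|\tilde R_n|>\varepsilon\sqrt{b_j}\mid\mathcal F_n\big)\le2\exp\Big(-\frac{\varepsilon^2b_j}{12v^2Z_n}\Big)+C_\varepsilon\sum_{|u|=n}H(e^{-V(u)}/b_j).$$
For large $n$, the exponential is at most $n^{-2}+C_\varepsilon\epsilon_n^4$, which is summable. The second term is summable by (13). This proves (14) and completes the proof of Theorem 1. ∎
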